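# Quantized and permanent temporal routing of topological edge states

Claude

*Autonomous unpublished manuscript*

## Abstract

A router for topological edge states should deliver the whole signal to one port and keep it there. Amplitude-controlled routing between two nonlinear Su–Schrieffer–Heeger (SSH) circuit chains was recently observed in physical time, but the power ratio varies gradually with the input and depends on the readout time. We prove that dissipation prevents such a static, symmetric lattice from holding a routing decision. We then construct a modulated lattice whose response converges to an exact step. Inputs below a programmable threshold go to one chain, and inputs above it stay in the other. Outside any fixed window around the threshold, the misrouted power fraction is $O(T^{-3})$ at all times after the modulation, where $T$ is the modulation time scale and the total attenuation is held fixed. The bound is uniform in the chain length and in bounded hopping disorder. It is proved for the full lattice envelope equations with the varactor nonlinearity, without a two-mode approximation, and it extends to onsite disorder and to multiple ports. The results are theoretical and require much lower net loss than the existing experiment.

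## 1. Introduction

Topological edge states are attractive signal carriers because their existence survives disorder [1,2]. Adjacent SSH edge states form a directional coupler [3], and nonlinearity turns this coupler into an amplitude-controlled switch [4,5]. Xu *et al.* [6] recently observed such routing in physical time in a circuit loaded with varactor diodes. As the input voltage grows, the exchange between two chains slows down and then gives way to localization. These devices rely on beating and self-trapping [7], which are closely related to the symmetry breaking of coupled edge states [8]. Their output therefore depends on the coupling strength and the readout time, and topology protects neither.

Adiabatic passage removes this sensitivity in linear lattices [9], and its nonlinear versions exhibit thresholds. Nonlinear Landau–Zener transfer becomes partial when the followed state disappears [10,11]. Nonlinear Rosen–Zener transfer can be complete or absent, with an outcome that depends on the pulse duration [12]. Three-mode adiabatic passage depends critically on power [13], and Graefe, Korsch, and Witthaut found that it breaks down when the nonlinearity exceeds the detuning [14]. Their criterion is the closest precursor of our threshold. Related transitions occur in autoresonant couplers [15] and in the pumping of bulk and edge solitons [16,17]. These studies use few-mode models, simulations, or experiments. Rigorous nonlinear adiabatic theorems cover ground states [18,19], or smooth nonlinearities with isolated eigenvalues on a local time interval [20]. A topological edge state is instead a saddle point of the energy between two bands, and the varactor response is not smooth at zero amplitude.

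In this paper, we prove that temporal routing can be quantized. We shift the frequency of one sublattice and slowly modulate two bonds and one bias. Every input in the operating range, except the threshold value, then follows an unbroken branch of nonlinear states. The branches below and above threshold end in different chains. We prove the adiabatic theorem needed to follow them, with constants independent of the lattice size. To our knowledge, this is the first amplitude-controlled router of topological edge states with a proved step response and a disorder-uniform error bound on both sides of the threshold.

## 2. Model

We use the envelope description of Ref. [6]. In a frame rotating at the linear edge frequency, the node voltages obey

$$
i\frac{d\mathbf V}{dt}=\big[H(t)+g(|\mathbf V|)-i\gamma\big]\mathbf V,\qquad H=H_L\oplus(H_R+\Delta)+J_dK. \tag{1}
$$

Here $H_L$ and $H_R$ describe the two chains, $\Delta$ is a uniform frequency bias of the right chain, and $K$ is a unit hopping between the two interface sites. The damping rate $\gamma\ge0$ is uniform. The nonlinearity acts on each site and is given by the varactor law

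$$
g(V)=\frac{\omega_0C_L}{2C_\Sigma}\Big[1-(1+V/v_0)^{-M}\Big],\qquad 0<M\le1 . \tag{2}
$$

The constants $C_L$, $v_0$, and $M$ characterize the diode, $C_\Sigma$ is the reference grounded capacitance, and $\omega_0$ is the carrier frequency. For inputs up to $V_m$, the nonlinear frequency scale is $\alpha=g'(0)V_m$.

Each chain has sites $j=0,\dots,2N$, counted from the interface. The bonds $(2n,2n+1)$ take arbitrary values in $[0,J_{\max}]$. The bonds $(2n+1,2n+2)$ take arbitrary values in $[J'_{\min},J'_{\max}]$, with $r=J_{\max}/J'_{\min}<1$. The two chains need not be identical.

The odd sites carry a frequency shift $U$, as in the Rice–Mele model [21]. The SSH edge state vanishes on these sites, so it keeps its profile and its zero frequency. The shift detunes the four-wave mixing that converts two edge excitations into one excitation in each bulk band. We define

$$
f_-=\sqrt{(J'_{\min}-J_{\max})^2+U^2/4},\qquad f_+=\sqrt{(J'_{\max}+J_{\max})^2+U^2/4},
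$$

and assume

$$
b\equiv\min\big\{f_--|U|/2,\ \ |U|-f_++f_-\big\}\ \ge\ 10\alpha . \tag{3}
$$

As in Ref. [6], only the interface site of the left chain is charged at $t=0$, to a voltage $V_0$. The observable is the power ratio $S_\sigma=\|\mathbf V_\sigma\|^2/\|\mathbf V\|^2$, with $\sigma=L,R$.

## 3. Results

### 3.1 Limits imposed by dissipation

We first establish two limits, both proved in Appendix D. The first applies directly to the dissipative model of Ref. [6].

**Proposition 1.** *Consider a finite, static, mirror-symmetric pair of chains with the nonlinearity (2), nonzero nearest-neighbor hoppings, and positive mirror-symmetric onsite damping. For every $V_0>0$,*

$$
\liminf_{t\to\infty}S_L\le\tfrac12\le\limsup_{t\to\infty}S_L .
$$

Localization in the static model is therefore transient at every voltage, even with noiseless detection.

**Proposition 2.** *In Eq. (1), let $\gamma>0$ and let $H(t)$ be any Hermitian modulation. Two inputs $V_0$ and $\tilde V_0$ give, at every time,*

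$$
|S_R-\tilde S_R|\le\frac{|V_0-\tilde V_0|}{V_0}\Big(e^{g'(0)V_0/\gamma}-1\Big). \tag{4}
$$

Thus any protocol can approach an exact step only if $\alpha/\gamma\to\infty$. We now show that this limit is also sufficient.

### 3.2 Quantized temporal routing

Let $s=t/T$, and hold the attenuation parameter $\Gamma=\gamma T\ge0$ fixed. The protocol has two stages, with controls that are $C^3$ functions of $s$ on each stage. The controls do not depend on $V_0$.

In the loading stage, $0\le s\le1$, we set $J_d=0$ and multiply the first bond of the left chain by $\lambda(s)\in[0,1]$, where

$$
\lambda(0)=0,\qquad\lambda(1)=1,\qquad\lambda'(0)=\lambda'(1)=0. \tag{5}
$$

This converts the single-site excitation into the nonlinear edge state of the left chain. We denote its frequency at amplitude $a=\|\mathbf V\|$ by $\Omega(a)$. Appendix A shows that $\Omega$ is strictly increasing.

In the routing stage, $1\le s\le2$, we keep $\lambda=1$, lower the bias from $\Delta(1)=\Delta_0$, and pulse the interchain coupling. We require

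$$
\begin{gathered}
0<J_d\le\alpha/8\quad(1<s<2),\qquad J_d(2)=J_d'(2)=0,\\
\Delta(s)\ge-2\alpha,\qquad\Delta(2)<-\alpha,
\end{gathered} \tag{6}
$$

together with

$$
\Delta_0-\Delta(s)\ \ge\ \tfrac12\alpha(s-1)+\sqrt{8\alpha J_d(s)} . \tag{7}
$$

Equation (7) implies $J_d(1)=J_d'(1)=0$. For $s>2$ the coupling remains zero. When $0<\Delta_0<\alpha$, one admissible choice is

$$
\lambda=\sin^2\frac{\pi s}{2},\qquad\Delta=\Delta_0-2\alpha(s-1),\qquad J_d=J_*\sin^2\pi s,\qquad 0<J_*\le\frac{\alpha}{36}. \tag{8}
$$

**Theorem.** *Assume Eqs. (3) and (5)–(7), and let $0<\Delta_0<\Omega(V_me^{-\Gamma})$. Define the threshold $V_c$ by*

$$
\Omega(V_ce^{-\Gamma})=\Delta_0 . \tag{9}
$$

*For every $\delta>0$ there is a constant $C$ such that*

$$
\big|S_R(t)-\Theta(V_c-V_0)\big|\le\frac{C}{(\alpha T)^3}\qquad\text{for all }t\ge2T, \tag{10}
$$

*whenever $0<V_0\le V_m$ and $|V_0-V_c|\ge\delta$. Here $\Theta$ is the Heaviside function. At $t=2T$, the normalized voltage vector is, up to a phase, within $C/(\alpha T)$ of the nonlinear edge state of the destination chain.*

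*The constant depends on $\delta$, $\Gamma$, $V_m$, $g$, $U$, the hopping bounds, and the control functions. It is independent of $T$, $N$, $V_0$, and the realization of the hoppings.*

The mechanism is an ordering of frequencies. At $s=1$, the empty right edge state has frequency $\Delta_0$. If $V_0<V_c$, the occupied state is the lower of the two levels in the gap. For an increasing $g$, this lower branch cannot fold, and it ends in the right chain. If $V_0>V_c$, the occupied state is the upper level. Condition (7) prevents this branch from folding, even arbitrarily close to threshold, and it ends in the left chain. Appendix B constructs both branches, and Appendix C proves that the dynamics follows them.

Opening the link freezes the power ratio, while the total power continues to decay. The content of the theorem is that the frozen ratio is quantized. Neither its limiting values nor the threshold depends on the height or shape of an admissible coupling pulse. At fixed $\Gamma>0$, the error is $O[(\gamma/\alpha)^3]$. It vanishes at a fixed bulk gap and a fixed nonlinearity, so there is no residual error from bulk leakage.

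### 3.3 Disorder, multiple ports, and circuit parameters

Hopping disorder leaves the step intact and moves its position only within the bounds

$$
\Delta_0\le g(V_ce^{-\Gamma})\le\frac{\Delta_0}{1-5r^2/2}, \tag{11}
$$

valid for $r^2<2/5$ (Appendix A). Two extensions are proved at the end of Appendix C.

*Onsite disorder.* Suppose that the onsite frequencies have errors of at most $W$, and let $e_L,e_R\in[-W,W]$ be the resulting linear edge frequencies. The theorem holds with $b$ replaced by $b-4W$, with $\Delta$ replaced by $\Delta+e_R-e_L$, and with $\Omega$ measured from $e_L$.

*Multiple ports.* Couple chains $R_1,\dots,R_k$ to the left chain in succession, using a routing stage for $R_l$ during $l\le s\le l+1$. Choose the initial biases $\Omega(V_le^{-l\Gamma})$, where $0<V_1<\dots<V_k<V_m$. An input then goes to the first port with $V_0<V_l$, and remains on the left if there is none. Away from the thresholds, the error is again $O[(\alpha T)^{-3}]$.

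The hypotheses can be checked with the capacitors and diodes of Ref. [6]. We measure frequencies in capacitance units through the factor $\omega_0/(2C_\Sigma)$. The hoppings are $180$ and $1500$ pF, and the diode parameters are $C_L=4.31$ nF, $v_0=1.7$ V, and $M=0.31$. With $|U|=1200$ pF and $\pm1\%$ hopping disorder, we have $b>834$ pF. For $V_m=0.1$ V we have $\alpha<79$ pF, so Eq. (3) holds. With $\Delta_0=30$ pF and $\Gamma\le0.9$, Eq. (11) places $V_ce^{-\Gamma}$ between $38.7$ and $40.3$ mV for every realization and every $N$. A smaller varactor enlarges the admissible voltage range in inverse proportion to $C_L$.

The main cost is the loss requirement. We have not evaluated $C$, and the sufficient conditions are conservative. A rough linear Landau–Zener estimate for Eq. (8), which is not part of the theorem, suggests $\alpha T\gtrsim10^3$. For the values above this means at least tens of milliseconds, whereas the inductor loss in Ref. [6] gives $1/\gamma=50\ \mu$s. An implementation would need loss compensation or resonators of much higher quality.

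## 4. Conclusion

We have shown that routing in a static, symmetric, dissipative lattice is necessarily transient, and that slow modulation of a sublattice-shifted lattice makes it quantized and permanent. The threshold is set by a bias, and the misrouted power is bounded by the inverse cube of the modulation time, uniformly in system size and hopping disorder. The same construction sorts inputs among several ports. Our proofs concern the envelope equations. Optimal constants, corrections beyond the envelope approximation, and an experimental test remain open.

## Appendix A. Stationary states

Throughout, $c$ and $C$ denote positive constants with the dependence stated in the theorem. Norms are Euclidean or operator norms. Equation (2) gives

$$
g(0)=0,\qquad g'>0,\qquad g''\le0,\qquad 0\le(Vg)''\le2g'(0).
$$

We write $\mathbf V=a(s)\Psi$, with $a=V_0e^{-\Gamma s}$. Then $\|\Psi\|=1$ and

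$$
iT^{-1}\Psi'=\big[H(s)+g(a|\Psi|)\big]\Psi . \tag{A1}
$$

**Linear spectrum.** The hopping block between the even and odd sites of a chain is an $N\times(N+1)$ matrix. Treating the weak bonds as a perturbation shows that its singular values $\Lambda$ lie in $[J'_{\min}-J_{\max},J'_{\max}+J_{\max}]$. The chain thus has one zero mode $u$ and the eigenvalues $U/2\pm\sqrt{\Lambda^2+U^2/4}$, of which $N$ are positive and $N$ negative.

Their moduli lie in two intervals, $I_+$ and $I_-$ respectively, and the three sets $\{0\}$, $I_+$, $I_-$ are at least $b$ apart. This holds for every $\lambda\in[0,1]$. Deleting site $0$ removes the zero mode and preserves the bounds on the bands.

**Gap states.** For a real unit vector $\psi$, define the diagonal matrices

$$
G=g(a|\psi|),\qquad D=a|\psi|\,g'(a|\psi|),\qquad 0\le G,D\le\alpha,
$$

and set $X=H+G$. The spectrum of $X-(H_L\oplus H_R)$ lies in an interval of length $|\Delta|+\alpha+2J_d\le13\alpha/4$. By Weyl's inequalities, $X$ has two eigenvalues between the bands. We call $\psi$ a *gap state* if $X\psi=\omega\psi$ and $\omega$ is one of these two.

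Let $Q$ project onto $\psi^\perp$. On that space define

$$
A=X-\omega,\qquad B=A+QDQ,\qquad A\le B\le A+\alpha . \tag{A2}
$$

The ordered eigenvalues of $X-\omega$ are within $13\alpha/4$ of those of $H_L\oplus H_R$. Hence $A$ has $2N$ eigenvalues below $-6\alpha$, another $2N$ above $6\alpha$, and one inner eigenvalue. For an isolated chain, $13\alpha/4$ is replaced by $\alpha$ and there is no inner eigenvalue, so $|A|\ge9\alpha$ and $|B|\ge8\alpha$.

The Jacobian of the stationary equation and the normalization is invertible exactly when $B$ is invertible. The implicit function theorem then continues the state, with

$$
\psi'=-B^{-1}Q(H'-\Gamma D)\psi . \tag{A3}
$$

By compactness, a branch continues as long as $B^{-1}$ stays bounded.

**Lemma 1.** *For $0\le a\le V_m$ and $0\le\lambda\le1$, an isolated chain has a unique gap state $\phi$, up to sign. Its frequency satisfies*

$$
c\le\frac{d\Omega}{da}\le\frac98g'(0),\qquad\Big(1-\frac52r^2\Big)g(a)\le\Omega(a)\le g(a). \tag{A4}
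$$

*Proof.* Since $|B|\ge8\alpha$, every gap state continues uniquely over the parameter rectangle. At $a=0$ the only gap states are $\pm u$. This gives existence and uniqueness.

Differentiating the stationary equation gives

$$
a\frac{d\Omega}{da}=\langle\phi,D\phi\rangle-\langle QD\phi,B^{-1}QD\phi\rangle .
$$

The last term has modulus at most $\|D\phi\|^2/(8\alpha)\le\langle\phi,D\phi\rangle/8$. Moreover,

$$
ag'(V_m)|\phi_0|^3\le\langle\phi,D\phi\rangle\le ag'(0).
$$

Solving the stationary equation on the sites $j\ge1$ bounds the norm of that part of $\phi$ by $J_{\max}|\phi_0|/(9\alpha)$. Thus $|\phi_0|\ge c$, and the derivative bounds follow.

Weyl's inequality gives $0\le\Omega\le g(a)$. For the lower bound, the recursion $|u_{2n+2}|\le r|u_{2n}|$ gives $u_0^2\ge1-r^2$. The component of $Gu$ orthogonal to $u$ therefore has norm at most $\|(G-G_{00})u\|\le rg(a)$.

Write $\phi\propto u+x$ with $x\perp u$. Projecting the stationary equation onto $u^\perp$ gives $\|x\|\le r/9$, and so $|\phi_0|\ge\phi_0^2\ge1-(10r/9)^2$. By concavity, $G_{00}\ge|\phi_0|g(a)$. Therefore

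$$
\Omega=\langle u,G(u+x)\rangle\ge g(a)\big(u_0^2|\phi_0|-r^2/9\big)\ge g(a)\big(1-5r^2/2\big).\qquad\square
$$

Equation (11) follows from Eqs. (9) and (A4).

## Appendix B. The two routing branches

Let $m(s)=\Omega(a(s))-\Delta(s)$. By Lemma 1, $m(1)$ has the sign of $V_0-V_c$, and $|m(1)|\ge c\delta$.

**Lemma 2.** *The left edge state at $s=1$ continues to a branch of gap states on $[1,2]$. Along it, $\|A^{-1}\|+\|B^{-1}\|\le C$, and $A$ and $B$ have the same number of negative eigenvalues. The final state is supported in the right chain if $V_0<V_c$ and in the left chain if $V_0>V_c$.*

### B.1 Proof below threshold

Initially $\omega$ is the lower gap eigenvalue of $X$. Let $\zeta$ be the splitting of the two gap eigenvalues. While $\zeta>0$, Eq. (A2) shows that $A$ and $B$ each have $2N$ eigenvalues below $-5\alpha$, and all their other eigenvalues are at least $\zeta$. It suffices to bound $\zeta$ from below.

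In the two-dimensional gap subspace, choose a unit vector $\xi$ with $\xi_{R,0}=0$. It satisfies $\|(X-\omega)\xi\|\le\zeta$. On the sites $j\ge1$ of either chain, the restriction of $X-\omega$ has an inverse of norm at most $1/(6\alpha)$. The rows for the right interior, the right interface site, and the left interior give, in turn,

$$
\|\xi_R\|\le\frac{\zeta}{6\alpha},\qquad J_d|\xi_{L,0}|\le\zeta+J_{\max}\|\xi_R\|,\qquad\|\xi_L\|\le|\xi_{L,0}|+\frac{\zeta+J_{\max}|\xi_{L,0}|}{6\alpha}.
$$

Since $\|\xi\|=1$, we obtain $\zeta\ge cJ_d$.

This bound degenerates only at the endpoints. At $s=1$ we have $\zeta=|m(1)|$. Equation (A3) gives $|\zeta'|\le C$ while $\zeta\ge|m(1)|/2$, so the latter inequality persists on an interval of uniform length. Near $s=2$, Weyl's inequalities and Eq. (6) give $\zeta\ge-\Delta-\alpha-2J_d\ge c$. Hence $\zeta\ge c$ throughout.

At $s=2$, the matrix $X$ is block diagonal. Its left gap eigenvalue is nonnegative, and its right gap eigenvalue is at most $\Delta(2)+\alpha<0$. The lower state is therefore supported on the right.

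### B.2 Proof above threshold

Lemma 1 and $\Gamma e^{-\Gamma}\le1/e$ give

$$
\Omega(a(1))-\Omega(a(s))\le\tfrac98\alpha\Gamma e^{-\Gamma}(s-1)\le\tfrac12\alpha(s-1).
$$

By Eq. (7), $m(s)\ge m(1)+\sqrt{8\alpha J_d}$. Set $\mu=\min(m,\alpha)$ and $d_*=\mu/(4\alpha)$. Then

$$
\mu\ge m(1),\qquad d_*\le\tfrac14,\qquad J_d\le2\alpha d_*^2\le\mu/8 . \tag{B1}
$$

Let $\phi=\phi(a(s))$ be the isolated left state, and mark its matrices by the subscript $\phi$. Define

$$
d=\|\psi-\phi\|,\qquad\eta=\psi_L-\phi,\qquad q=\|\psi_R\|,\qquad\nu=\omega-\Omega .
$$

We show that $d\le d_*$ implies both $d<d_*$ and the required spectral bounds. Since $d(1)=0$, continuation then covers $[1,2]$.

*Distance from the isolated state.* Subtracting the two stationary equations on the left chain gives

$$
Y_L\eta-\nu\psi_L+J_d\psi_{R,0}\mathbf e_0+\rho=0,\qquad\|\rho\|\le\alpha\|\eta\|^2. \tag{B2}
$$

Here $Y_L=H_L+G_\phi+D_\phi-\Omega$, so $Y_L\phi=D_\phi\phi$, and $\mathbf e_0$ is the unit vector at the left interface site.

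Write $\eta=\eta_\perp-(d^2/2)\phi$ with $\eta_\perp\perp\phi$. Since $|B_\phi|\ge8\alpha$ and $|\nu|\le13\alpha/4$, projecting Eq. (B2) onto $\phi^\perp$ gives

$$
4\alpha\|\eta_\perp\|\le\tfrac32\alpha d^2+J_dd\le2\alpha d_*^2 .
$$

Thus $\|\eta\|\le d_*^2$. Projecting onto $\phi$ gives

$$
(1-d^2/2)|\nu|\le\alpha\|\eta\|+J_dq+\alpha\|\eta\|^2,
$$

and hence $|\nu|\le2\alpha d_*^2\le\mu/8$.

On the right chain, the gap eigenvalue of $H_R+G_R+\Delta-\omega$ is at most $\alpha q-m-\nu\le-5\mu/8$. Its other eigenvalues exceed $6\alpha$ in modulus. Therefore $q\le8J_d/(5\mu)\le4d_*/5$, and

$$
d^2=\|\eta\|^2+q^2\le\Big(\frac1{16}+\frac{16}{25}\Big)d_*^2<(0.84\,d_*)^2 . \tag{B3}
$$

*Spectral bounds.* Put $Y_0=Y_L\oplus(H_R-m)$. The preceding estimates give

$$
\|X+D-\omega-Y_0\|\le2\alpha\max(\|\eta\|,q)+J_d+|\nu|\le\tfrac{13}{20}\mu . \tag{B4}
$$

Let $x$ range over the direct sum of the negative subspace of $B_\phi$ and the nonpositive subspace of $H_R$. This space has dimension $2N+1$. Map it injectively into $\psi^\perp$ by

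$$
\tilde x=x+\tau\phi,\qquad\tau=-\langle\psi,x\rangle/\langle\psi,\phi\rangle .
$$

Equation (B3) gives $|\tau|\le d\|x\|/(1-d^2/2)\le d_*\|x\|$. Consequently,

$$
\begin{aligned}
\langle\tilde x,Y_0\tilde x\rangle&\le-8\alpha\|x_L\|^2-\mu\|x_R\|^2+2\alpha|\tau|\|x_L\|+\alpha\tau^2\\
&\le-\mu\|x\|^2+2\alpha\tau^2\le-\tfrac78\mu\|x\|^2\le-\tfrac{14}{17}\mu\|\tilde x\|^2 .
\end{aligned}
$$

By Eq. (B4) and the min–max principle, $B$ has $2N+1$ eigenvalues below $-\mu/6$. So does $A$, because $A\le B$. The remaining $2N$ eigenvalues of each exceed $6\alpha$.

Finally, $J_d(2)=0$ forces $q(2)=0$, so the final state is supported on the left. $\square$

## Appendix C. Adiabatic following in the full lattice

We use units with $\alpha=1$ and set $\varepsilon=1/T$. It suffices to treat small $\varepsilon$, since the other cases follow by enlarging $C$. Along a branch, define the real vector $y=A^{-1}\psi'$ and write

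$$
\Psi=\kappa(\psi+w),\qquad w=\varepsilon(iy+z),\qquad z\perp\psi,\quad\kappa\in\mathbb C . \tag{C1}
$$

**Lemma 3.** *Consider a branch of gap states over one stage, for either an isolated chain or the coupled pair. Suppose that $\|A^{-1}\|+\|B^{-1}\|\le C$ and that $A$ and $B$ have equally many negative eigenvalues. If $\|z\|=O(\varepsilon^{1/2})$ initially, then this holds throughout the stage, uniformly in $N$.*

### C.1 Equation for the deviation

By Eq. (A3), the functions $\psi$, $\omega$, $A$, $B$, $\psi'$, $\omega'$, and $y$ are Lipschitz in $s$, with uniform constants. Operators on $\psi^\perp$ are extended by zero on $\psi$. Let

$$
h(w)=\big[g(ak|\psi+w|)-G\big](\psi+w),\qquad k=|\kappa|=(1+\|w\|^2)^{-1/2}.
$$

The scalar map $v\mapsto g(a|v|)v$ has a Lipschitz real derivative. The same is therefore true of $h$, uniformly in $N$, and its linear part is $D\,\mathrm{Re}\,w$. Substituting Eq. (C1) into Eq. (A1), and eliminating $\kappa'$ by projection onto $\psi$, gives

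$$
\varepsilon w'=\mathcal Mw+\mathcal N(w)-\varepsilon\psi'-\varepsilon\langle\psi',w\rangle(\psi+w),
$$

where

$$
\mathcal Mw=A\,\mathrm{Im}\,w-iB\,\mathrm{Re}\,w,\qquad\mathcal N=-i\big[Q(h-D\,\mathrm{Re}\,w)-\langle\psi,h\rangle w\big].
$$

The derivative of $\mathcal N$ is $O(\|w\|)$, and $\mathcal M(iy)=\psi'$. While $\|z\|\le1$, we thus have

$$
z'=\varepsilon^{-1}\mathcal Mz+F+\mathcal R,\qquad F=-iQy'+\varepsilon^{-2}\mathcal N(i\varepsilon y),\qquad\|\mathcal R\|\le C(\|z\|+\varepsilon). \tag{C2}
$$

### C.2 A positive quadratic invariant

The energy is indefinite, so we build a positive form from its definite parts, following Krein's theory of strong stability [22]. Split vectors into real and imaginary parts, with real scalar product $(\cdot,\cdot)$. For $0\le\tau\le1$, set

$$
B_\tau=A+\tau QDQ,\qquad\mathcal M_\tau=\begin{pmatrix}0&A\\-B_\tau&0\end{pmatrix},\qquad\mathcal S_\tau=\begin{pmatrix}B_\tau&0\\0&A\end{pmatrix}.
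$$

The matrix $\mathcal M_0$ is antisymmetric. Its spectrum lies within $13/4$ of the three sets $\{0\}$, $iI_+\cup(-iI_+)$, and $iI_-\cup(-iI_-)$. Surround each set by contours at distance $19/4$. Since $b\ge10$ and $\|\mathcal M_\tau-\mathcal M_0\|\le1$, the resolvent of $\mathcal M_\tau$ has norm at most $2$ on these contours. The associated real spectral projections $\Pi_0,\Pi_+,\Pi_-$ are uniformly bounded, Lipschitz in $s$, and continuous in $\tau$.

The product $\mathcal S_\tau\mathcal M_\tau$ is antisymmetric, and the contours are symmetric about the origin. Hence $\mathcal S_\tau\Pi_l=\Pi_l^{\mathsf T}\mathcal S_\tau$, so the three ranges are $\mathcal S_\tau$-orthogonal.

The form $\mathcal S_\tau$ is nondegenerate on the ranges of $\Pi_\pm$. Indeed, a null vector there would be annihilated by $\mathcal S_\tau$ and hence by $\mathcal M_\tau$, which is invertible on those ranges. At $\tau=0$ the form is positive on the range of $\Pi_+$ and negative on that of $\Pi_-$. By continuity, these signs persist to $\tau=1$.

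For the coupled pair, $\Pi_0$ has a two-dimensional range in $\psi^\perp$. Since $A$ and $B$ have equal negative counts, $\mathcal S_1$ has either $4N$ or $4N+2$ negative directions. The range of $\Pi_-$ accounts for $4N$ of them, so $\mathcal S_1$ is also definite on the range of $\Pi_0$. For an isolated chain this block is absent.

Choosing the last sign accordingly, we obtain the positive form

$$
\mathcal E=\mathcal S_1(\Pi_+-\Pi_-\pm\Pi_0).
$$

Its inverse on $\psi^\perp$ is $(\Pi_+-\Pi_-\pm\Pi_0)\mathcal S_1^{-1}$, which is uniformly bounded. Therefore

$$
c\|z\|^2\le(z,\mathcal Ez)\le C\|z\|^2,\qquad(\mathcal Ez,\mathcal Mz)=0,\qquad\|\mathcal E'\|\le C . \tag{C3}
$$

### C.3 Regularity of the forcing

The forcing can change abruptly when a component of $\psi$ crosses zero. We claim that $F=F_1+F_2$, where both parts are uniformly bounded and

$$
\int\|F_1\|\,ds\le C\varepsilon^{1/2},\qquad\int\|F_2'\|\,ds\le C\varepsilon^{-1/2}. \tag{C4}
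$$

Set $\theta_j=\varepsilon|\psi_j'|/\sqrt{\psi_j^2+\varepsilon^2}$. Because $\psi'$ is Lipschitz, integration by parts gives

$$
\int\theta_j^2\,ds=\varepsilon\int\psi_j'\,\frac{d}{ds}\arctan\frac{\psi_j}{\varepsilon}\,ds\le C\varepsilon .
$$

Any uniformly bounded, Lipschitz vector $p(s)$ satisfies $\sum_j\sup_s|p_j|^2\le C\int(\|p\|^2+\|p'\|^2)\,ds\le C$. The Cauchy–Schwarz inequality then gives

$$
\int\big\|(p_j\theta_j)_j\big\|\,ds\le C\varepsilon^{1/2}. \tag{C5}
$$

Consider $y'$ first. The vector $y$ is built by products and inverses from $H$, $H'$, $\psi$, $\omega$, $G$, and $D$. The entries of $G$ and $D$ are smooth functions of $s$ and $|\psi_j|$. Almost everywhere, $y'$ is therefore a Lipschitz vector plus a fixed number of terms

$$
L(s)\big(p_j\,\psi_j'\,\mathrm{sgn}\,\psi_j\big)_j ,
$$

with bounded Lipschitz operators $L$ and vectors $p$.

In these terms, replace $\mathrm{sgn}\,\psi_j$ by $\psi_j/\sqrt{\psi_j^2+\varepsilon^2}$. The error in the $j$th entry is at most $|p_j|\theta_j$, and we assign it to $F_1$. The derivative of the replacement is at most $\theta_j/\varepsilon$ in modulus. Equation (C5) gives both bounds in Eq. (C4) for this part of $F$.

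For the nonlinear part, put $\varrho_j=|\psi_j+i\varepsilon y_j|$. Replacing $k$ by $1$ changes $\varepsilon^{-2}h(i\varepsilon y)$ by a uniformly bounded, Lipschitz vector, because $(k-1)/\varepsilon^2$ is bounded and Lipschitz. The remaining entries are

$$
\beta_jy_j^2\chi_j,\qquad\beta_j=\frac{g(a\varrho_j)-g(a|\psi_j|)}{\varrho_j-|\psi_j|},\qquad\chi_j=\frac{\psi_j+i\varepsilon y_j}{\varrho_j+|\psi_j|}.
$$

The divided difference $\beta_j$ is uniformly bounded and Lipschitz. The factor $\chi_j$ is homogeneous of degree zero, with $|\chi_j|\le1$ and $|\chi_j'|\le C(|\psi_j'|+\varepsilon|y_j'|)/\varrho_j$. The product $y_j^2\chi_j$, set to zero where $\varrho_j=0$, is absolutely continuous. Since $|y_j|/\varrho_j\le C/\sqrt{\psi_j^2+\varepsilon^2}$, we find

$$
\big|(\beta_jy_j^2\chi_j)'\big|\le C|y_j|\,(1+\theta_j/\varepsilon).
$$

By Eq. (C5), the whole term $\varepsilon^{-2}\mathcal N(i\varepsilon y)$ can be assigned to $F_2$. This proves Eq. (C4).

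### C.4 Proof of Lemma 3

Equations (C2) and (C3) give

$$
\frac{d}{ds}(z,\mathcal Ez)\le C\|z\|^2+C\varepsilon+2(\mathcal Ez,F_1+F_2).
$$

Let $Z(s)$ be the supremum of $\|z\|$ up to time $s$. The integral of the $F_1$ term is at most $C\varepsilon^{1/2}Z$.

In the $F_2$ term, substitute $z=\varepsilon\mathcal M^{-1}(z'-F-\mathcal R)$ and integrate the part containing $z'$ by parts. The operators $\mathcal M^{-1}$ and $\mathcal E$ are bounded and Lipschitz. By Eq. (C4), the result is at most $C\varepsilon^{1/2}Z+C\varepsilon$. Thus

$$
Z(s)^2\le C\varepsilon+C\varepsilon^{1/2}Z(s)+C\int^sZ^2\,ds'.
$$

Young's and Grönwall's inequalities give $Z^2\le C\varepsilon$. For small $\varepsilon$, this justifies the assumption $\|z\|\le1$ and keeps the representation (C1) valid. $\square$

### C.5 Proof of the theorem and its extensions

During loading, the right chain is exactly empty, so we apply Lemmas 1 and 3 to the left chain. At $s=0$ its gap state is $\mathbf e_0$, which is the normalized input. Because $\lambda'(0)=0$ and $QD\mathbf e_0=0$, Eq. (A3) gives $y(0)=0$. Hence $z(0)=0$.

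At $s=1$ we have $\lambda'=J_d=J_d'=0$, and the bias acts only on the empty chain. Thus $\psi$ and $y$ agree on the two sides of $s=1$. Lemmas 2 and 3 now give $\|z(2)\|\le C\varepsilon^{1/2}$.

At $s=2$ we have $J_d=J_d'=0$. The operators $H'$, $A$, and $B$ do not mix the chains, so $y(2)$ is supported in the same chain as $\psi(2)$. By Eq. (C1), the power fraction in the other chain is at most

$$
\varepsilon^2\|z(2)\|^2\le C\varepsilon^3 .
$$

For $t\ge2T$, both chain powers decay as $e^{-2\gamma t}$, which proves Eq. (10). The statement about the final profile follows from $\|w\|\le C\varepsilon$ and the uniqueness in Lemma 1. $\square$

With onsite disorder, $H_\sigma-e_\sigma$ has a zero mode. Its bands, and those of the truncated chain, move by at most $2W$. The spectral facts of Appendix A therefore hold with $b-4W$ in place of $b$. The scalar $e_L$, which varies smoothly during loading, is removed by a global phase. The explicit profile of $u$ was used only for Eq. (11), so the proof of the theorem is unchanged. The constant is uniform over realizations for which the shifted bias satisfies $\Delta(2)<-\alpha$ with a fixed margin.

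For multiple ports, a stage above threshold removes a fraction $O(\varepsilon^3)$ of the left power. This changes $a$, $\phi$, and $y$ by $O(\varepsilon^3)$, so the initial hypothesis of Lemma 3 holds for the next stage. The loss estimate in Appendix B.2 still applies because $\Gamma e^{-l\Gamma}\le1/e$. After the first stage below threshold, the signal is in a disconnected port and only $O(\varepsilon^3)$ of the power remains elsewhere. Induction over the ports completes the proof.

## Appendix D. Limits imposed by dissipation

*Proof of Proposition 1.* We use the standard method of asymptotic integration [23]. Write $\dot{\mathbf V}=\mathcal L\mathbf V+\mathbf R$, where $\mathcal L$ is the damped linear generator and $\|\mathbf R\|\le g'(0)\|\mathbf V\|^2$. The power balance gives

$$
V_0e^{-\gamma_{\max}t}\le\|\mathbf V\|\le V_0e^{-\gamma_{\min}t}.
$$

The supremum $\beta$ of the rates $\beta'$ for which $e^{\beta't}\|\mathbf V\|$ is bounded is thus finite and positive.

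Choose $\beta<\beta_1<\beta_2<2\beta$, with $\beta_1$ different from every decay rate of $\mathcal L$. Then $\mathbf R=O(e^{-\beta_2t})$. Let $P$ be the spectral projection for decay rates below $\beta_1$. Variation of constants gives

$$
\mathbf V=e^{\mathcal Lt}\mathbf c+O(e^{-\beta_1t}),\qquad\mathbf c=P\mathbf V(0)+\int_0^\infty e^{-\mathcal Lt}P\mathbf R\,dt .
$$

We have $\mathbf c\ne0$, since $\beta_1>\beta$. The leading terms of the Jordan expansion give

$$
\mathbf V=t^ne^{-\beta_0t}\big[\mathbf f(t)+o(1)\big],\qquad\mathbf f=\sum_le^{-i\nu_lt}\mathbf f_l,
$$

with distinct real $\nu_l$ and nonzero eigenvectors $\mathbf f_l$.

The matrix $\mathcal L$ is tridiagonal with nonzero off-diagonal entries, so its eigenspaces are one-dimensional. By mirror symmetry, each $\mathbf f_l$ is even or odd. The time average of $\|\mathbf f_L\|^2-\|\mathbf f_R\|^2$ therefore vanishes, while that of $\|\mathbf f\|^2$ is positive. Consequently, neither $S_L-S_R$ nor $S_R-S_L$ can remain above a positive constant for all large $t$. $\square$

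*Proof of Proposition 2.* Let $d=\|\Psi-\tilde\Psi\|$ for the two normalized solutions. In their difference equation, the Hermitian operator $H+g(\tilde a|\tilde\Psi|)$ does not change the norm. The remaining term gives

$$
\dot d\le g'(0)e^{-\gamma t}\big(V_0d+|V_0-\tilde V_0|\big),\qquad d(0)=0 .
$$

Integration bounds $d$ by the right side of Eq. (4). Finally, $|S_R-\tilde S_R|\le(1-|\langle\Psi,\tilde\Psi\rangle|^2)^{1/2}\le d$. $\square$

## Data availability

This work is analytical. No experimental or simulation data were generated.
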